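# A short proof of Goldberg's theorem on $R$-groups for $SU_n$

Claude

*Autonomous unpublished manuscript*

## Introduction

Every irreducible tempered representation of a reductive $p$-adic group is a component of a representation parabolically induced from a discrete series $\sigma$ of a Levi subgroup. The decomposition of the induced representation is controlled by the Knapp–Stein $R$-group $R(\sigma)$. We give a short proof of the theorem which describes this group for special unitary groups.

For the principal series of $U_n$ and $SU_n$, the $R$-groups were found by Keys [K1, K2]. Goldberg treated all parabolic subgroups, first for $U_n$ [G1] and then for $SU_n$ [G2]. Choiy and Goldberg [CG] carried the latter result over to inner forms, taking the theorem of [G2] as an input. We know of no proof of that theorem other than the original one.

To state it, let $\widetilde M$ be a Levi subgroup of $U_n(F)$, let $M=\widetilde M\cap SU_n(F)$, and let $X$ be the group of characters of $\widetilde M/M$. Let $\sigma$ be a discrete series representation of $M$, and choose a discrete series representation $\pi$ of $\widetilde M$ whose restriction contains $\sigma$. Write $W(\sigma)$ and $W(\pi)$ for their stabilizers in the Weyl group, and put
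$$X(\pi)=\{\chi\in X\mid \pi\chi\simeq\pi\},\qquad \widehat{W(\sigma)}=\{\chi\in X\mid w\pi\simeq\pi\chi\text{ for some }w\in W(\sigma)\}.$$
The main result of [G2], Theorem 3.7, says that
$$R(\sigma)=\Gamma_\sigma\ltimes R(\pi),\qquad \Gamma_\sigma=\{w_\chi\}\simeq\widehat{W(\sigma)}/X(\pi),$$
for certain explicit elements $w_\chi$ satisfying $w_\chi w_\eta=w_{\chi\eta}$.

Two things have to be shown. The first is the inclusion $W(\pi)\subset W(\sigma)$. In [G2] this is done case by case, according to the size of the unitary factor of $\widetilde M$ and the cycle type of the Weyl element. The argument uses multiplicity one theorems for restriction, poles of Asai $L$-functions, and a semidirect product decomposition of $M$. We use one argument for all cases: an intertwining operator can be normalized to act trivially on the Whittaker coinvariants for the general linear factors, and then it cannot move an isotypic component which survives there (Proposition 2.2).

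The second is the splitting. In [G2] it comes from the computation of $R(\pi)$ and a minimality argument, and the permutation part of $w_\chi$ is described by a separate recursion. We define $w_\chi$ as the signed permutation which matches the factors of $\pi$ with their twists by $\chi$ *in increasing order*. It lies in $R(\sigma)$ because it is increasing, and $w_\chi w_\eta=w_{\chi\eta}$ because a composite of increasing maps is increasing (Theorem 3.2). The structure of $R(\pi)$ is not needed. We use it only afterwards, to check that our $w_\chi$ are those of [G2]. We end by determining when $R(\sigma)$ has a regular element, which corrects the criterion of [G2, Theorem 3.9].

The tools are classical. The restriction method and Lemma 2.1 are those of [GK, Sh, K2, G2], and the use of Whittaker functionals to normalize intertwining operators and separate components is familiar from [Sh, K2]. Splitting an extension by the stabilizer of a positive system is the device which defines the $R$-group itself; it is used for inner forms of $SL_n$ in [ABPS].

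## §1 Notation and preliminaries

Let $F$ be a $p$-adic field of characteristic zero, and let $E/F$ be a quadratic extension with conjugation $x\mapsto\bar x$ and norm one group $E^1$. We realize the quasi-split group $\widetilde G=U_n(F)$ as the isometry group of a skew-hermitian form on $E^n$, and let $G=SU_n(F)$.

A proper Levi subgroup $\widetilde M$ is the stabilizer of the summands in a decomposition
$$E^n=(Y_1\oplus Y_{-1})\perp\dots\perp(Y_r\oplus Y_{-r})\perp Y_0,$$
where $Y_{\pm i}$ are totally isotropic of dimension $n_i$, and $\dim Y_0=m\ge0$. Choose dual bases of $Y_i$ and $Y_{-i}$. Then
$$\widetilde M=L\times U_m(F),\qquad L=GL_{n_1}(E)\times\dots\times GL_{n_r}(E),$$
with $g_i\in GL_{n_i}(E)$ acting on $Y_{-i}$ by ${}^t\bar g_i^{-1}$. The determinant of $(g_1,\dots,g_r,h)$ is $\det h\prod_i\det g_i/\overline{\det g_i}$. It maps $\widetilde M$ onto $E^1$, by Hilbert's Theorem 90, and its kernel is $M=\widetilde M\cap G$. Thus the elements of $X$ are the characters of $E^1$ composed with the determinant. We use the same letter for $\chi\in X$ and for its restriction to a factor of $\widetilde M$.

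The groups $\widetilde M$ and $M$ have the same split component $A\simeq(F^\times)^r$, the same roots, and the same Weyl group $W$. Order the set $I=\{\pm1,\dots,\pm r\}$ by
$$1\prec2\prec\dots\prec r\prec-r\prec\dots\prec-2\prec-1 .$$
Let $e_1,\dots,e_r$ be the standard basis of $\mathfrak a^*=\mathbb R^r$, and put $e_{-i}=-e_i$ and $n_{-i}=n_i$. Then $W$ is the group of permutations $w$ of $I$ with $w(-i)=-w(i)$ and $n_{w(i)}=n_i$, acting by $we_i=e_{w(i)}$. We take the parabolic subgroup stabilizing the flag $Y_1\subset Y_1\oplus Y_2\subset\cdots$. Up to positive multiples, its roots are the $e_i-e_j$ with $i\prec j$ in $I$.

Let $u\in GL_k(F)$ be antidiagonal with entries alternately $1$ and $-1$. Define an involution of $GL_k(E)$ by $\varepsilon(g)=u\,{}^t\bar g^{-1}u^{-1}$. The group $W$ is generated by the elements $(i\ j)(-i\ {-j})$, where $i,j>0$ and $n_i=n_j$, and by the sign changes $C_i=(i\ {-i})$. Represent the former by block permutation matrices, and $C_i$ by $\left(\begin{smallmatrix}0&u\\-u&0\end{smallmatrix}\right)$ on $Y_i\oplus Y_{-i}$ and the identity elsewhere. These matrices are trivial on $Y_0$, and on $Y_0^\perp$ they are symplectic with entries in $F$. Hence they lie in $G$. Taking products, each $w\in W$ has a representative $\dot w\in G$ with
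$$\dot w^{-1}(g_1,\dots,g_r,h)\dot w=(g_{w(1)},\dots,g_{w(r)},h),\qquad\text{where } g_{-i}=\varepsilon(g_i).\tag{1.1}$$

For a representation $\pi$ of $\widetilde M$ or $M$ we put $w\pi(x)=\pi(\dot w^{-1}x\dot w)$, and $W(\pi)=\{w\mid w\pi\simeq\pi\}$. From now on
$$\pi=\pi_1\otimes\dots\otimes\pi_r\otimes\tau$$
is a discrete series representation of $\widetilde M$, and $\sigma$ is an irreducible component of $\pi|_M$. Put $\pi_{-i}=\pi_i\circ\varepsilon$. Every $\chi\in X$ satisfies $\chi\circ\varepsilon=\chi$ on $GL_{n_i}(E)$. So (1.1) gives
$$w\pi\simeq\pi\chi\iff \tau\simeq\tau\chi\ \text{ and }\ \pi_i\simeq\pi_{w(i)}\chi\ \text{ for all }i\in I.\tag{1.2}$$

The proof of the main theorem uses three standard facts.

**(A) Restriction** ([GK], [T, §2]). An irreducible admissible representation of $\widetilde M$ restricts to a finite direct sum of irreducible representations of $M$, whose classes are permuted transitively by $\widetilde M$. Two such representations of $\widetilde M$ with a common component differ by a twist by an element of $X$. The discrete series of $M$ are exactly the components of the discrete series of $\widetilde M$.

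**(B) Whittaker functionals** ([GKa], [Z, §9]). A discrete series representation of $GL_k(E)$ has a one-dimensional space of coinvariants with respect to any nondegenerate character of the upper unitriangular subgroup.

**(C) Plancherel measures** ([Si, Ch. 5], [W, Ch. IV–V]). Let $\alpha$ be a positive reduced root. Let $\widetilde M_\alpha\supset\widetilde M$ be the corresponding Levi subgroup, and $Q,\bar Q$ its two parabolic subgroups with Levi factor $\widetilde M$. For $\nu\in\mathfrak a^*_{\mathbb C}$ let $\pi_\nu$ be the unramified twist of $\pi$. The standard intertwining operators satisfy
$$J_{Q|\bar Q}(\pi_\nu)\,J_{\bar Q|Q}(\pi_\nu)=c\,\mu_\alpha(\pi_\nu)^{-1},$$
where $c>0$ is a constant and $\mu_\alpha$ is the rank one Plancherel measure. Put $\Delta'(\pi)=\{\alpha>0\mid\mu_\alpha(\pi)=0\}$. If $\alpha\in\Delta'(\pi)$, then the reflection in $\alpha$ belongs to $W(\pi)$. The set $\pm\Delta'(\pi)$ is stable under $W(\pi)$, and the $R$-group is the subgroup
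$$R(\pi)=\{w\in W(\pi)\mid w\alpha>0\text{ for all }\alpha\in\Delta'(\pi)\}.$$
The same statements and definitions apply to $M$ and $\sigma$.

## §2 Restriction and Plancherel measures

We compare the two ingredients of the $R$-group for $\pi$ and for $\sigma$. The first comparison is well known, and we include its proof.

**Lemma 2.1.** *We have $\Delta'(\pi)=\Delta'(\sigma)$.*

*Proof.* Let $M_\alpha=\widetilde M_\alpha\cap G$. Since $\det\widetilde M=E^1$, we have $\widetilde M_\alpha=\widetilde MM_\alpha$. So restriction of functions identifies $\operatorname{Ind}_Q^{\widetilde M_\alpha}(\pi_\nu)$ with $\operatorname{Ind}_{Q\cap G}^{M_\alpha}(\pi_\nu|_M)$, and likewise for $\bar Q$. The intertwining operators for the two groups are integrals over the same unipotent radicals, so they correspond under this identification. On the summand induced from $\sigma_\nu$, the identity in (C) then shows that $\mu_\alpha(\pi_\nu)$ and $\mu_\alpha(\sigma_\nu)$ differ by a positive constant factor. ∎

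We write $\Delta'$ for this common set.

**Proposition 2.2.** *We have $W(\pi)\subset W(\sigma)$.*

*Proof.* Let $N$ be the product of the upper unitriangular subgroups of the factors of $L$. Note that $N\subset M$. Fix a nontrivial character $\psi_F$ of $F$. Define a character $\psi$ of $N$ by applying $\psi_F\circ\operatorname{tr}_{E/F}$ to the sum of all the superdiagonal entries. The involution $\varepsilon$ preserves the upper unitriangular group; it reverses the list of superdiagonal entries and conjugates each of them. By (1.1), therefore, every $\dot w$ preserves the pair $(N,\psi)$. For a smooth $N$-module $V$, let $V_\psi$ be its quotient by the span of the vectors $nv-\psi(n)v$.

Let $w\in W(\pi)$ and $\rho=\pi_1\otimes\dots\otimes\pi_r$. By (1.1) there is an invertible operator $T_0$ on the space $V_\rho$ of $\rho$ with $T_0\,\rho(\dot w^{-1}g\dot w)=\rho(g)\,T_0$ for $g\in L$. It induces an automorphism of $(V_\rho)_\psi$, which is a line by (B). Rescale $T_0$ so that this automorphism is the identity. Since $\dot w$ centralizes $U_m(F)$, the operator $T=T_0\otimes1$ on the space $V=V_\rho\otimes V_\tau$ of $\pi$ satisfies
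$$T\,\pi(\dot w^{-1}x\dot w)=\pi(x)\,T\qquad(x\in\widetilde M).\tag{2.1}$$
Moreover, $T$ induces the identity on $V_\psi=(V_\rho)_\psi\otimes V_\tau\ne0$.

Let $V=\bigoplus_{\sigma'}V[\sigma']$ be the isotypic decomposition under $M$. As $N\subset M$, we have
$$V_\psi=\bigoplus_{\sigma'}V[\sigma']_\psi .$$
Choose $\sigma'$ with $V[\sigma']_\psi\neq0$. By (2.1), $T$ maps $V[\sigma']$ onto $V[w\sigma']$. Since $T$ is the identity on $V_\psi$, the nonzero summands $V[\sigma']_\psi$ and $V[w\sigma']_\psi$ coincide. Hence $w\sigma'\simeq\sigma'$.

Finally, by (A), $\sigma$ is a conjugate $x\sigma'$ for some $x\in\widetilde M$. The commutator of $\dot w$ and $x$ lies in $\widetilde M$ and has determinant $1$, so it lies in $M$. Thus $w\sigma\simeq w(x\sigma')\simeq x(w\sigma')\simeq\sigma$. ∎

## §3 $R$-groups

If $w\in W(\sigma)$, then $w\pi$ and $\pi$ have the common component $\sigma$. By (A), $w\pi\simeq\pi\chi$ for some $\chi\in X$, which is unique modulo $X(\pi)$. Since $W$ fixes every element of $X$, the set $\widehat{W(\sigma)}$ is a group, and $w\mapsto\chi$ is a homomorphism
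$$\kappa:W(\sigma)\longrightarrow\widehat{W(\sigma)}/X(\pi).$$
By Proposition 2.2 its kernel is $W(\pi)$. We now write down a section.

For a discrete series representation $\delta$ of any $GL_k(E)$, let
$$I(\delta)=\{i\in I\mid\pi_i\simeq\delta\}.$$
The nonempty sets $I(\delta)$ partition $I$. Let $\chi\in\widehat{W(\sigma)}$, and choose $w\in W(\sigma)$ with $w\pi\simeq\pi\chi$. By (1.2), $\tau\simeq\tau\chi$, and $w$ maps $I(\delta\chi)$ bijectively onto $I(\delta)$ for each $\delta$. In particular these two sets have the same size.

**Definition 3.1.** For $\chi\in\widehat{W(\sigma)}$, let $w_\chi$ be the unique permutation of $I$ which, for every $\delta$, restricts to an increasing bijection $I(\delta\chi)\to I(\delta)$.

**Theorem 3.2.** *For $\chi,\eta\in\widehat{W(\sigma)}$ we have $w_\chi\in R(\sigma)$, $w_\chi\pi\simeq\pi\chi$, and $w_\chi w_\eta=w_{\chi\eta}$. The map $\chi\mapsto w_\chi$ induces an isomorphism of $\widehat{W(\sigma)}/X(\pi)$ onto a subgroup $\Gamma_\sigma$ of $R(\sigma)$. The group $R(\pi)$ is a normal subgroup of $R(\sigma)$, and*
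$$R(\sigma)=\Gamma_\sigma\ltimes R(\pi).$$

*Proof.* Negation reverses the order of $I$ and carries $I(\delta)$ onto $I(\delta\circ\varepsilon)$. Since $\chi\circ\varepsilon=\chi$, the permutation $i\mapsto-w_\chi(-i)$ also satisfies Definition 3.1, and so equals $w_\chi$. Also $n_{w_\chi(i)}=n_i$. Hence $w_\chi\in W$, and $w_\chi\pi\simeq\pi\chi$ by (1.2). With $w$ as above, $w^{-1}w_\chi\in W(\pi)\subset W(\sigma)$. Therefore $w_\chi\in W(\sigma)$.

Let $\alpha\in\Delta'$ be a positive multiple of $e_i-e_j$, where $i\prec j$. The reflection in $\alpha$ interchanges $i$ and $j$, and it fixes $\pi$ by (C). So $i$ and $j$ lie in the same set $I(\delta)$. Then $w_\chi(i)\prec w_\chi(j)$, that is, $w_\chi\alpha>0$. Thus $w_\chi\in R(\sigma)$.

The composite $w_\chi w_\eta$ restricts to increasing bijections $I(\delta\chi\eta)\to I(\delta\chi)\to I(\delta)$, so it equals $w_{\chi\eta}$. If $\chi\in X(\pi)$, then $I(\delta\chi)=I(\delta)$ for all $\delta$, and $w_\chi=1$. Hence $\chi\mapsto w_\chi$ is a homomorphic section of $\kappa|_{R(\sigma)}$. The kernel of $\kappa|_{R(\sigma)}$ is
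$$\{w\in W(\pi)\mid w\alpha>0\text{ for all }\alpha\in\Delta'\}=R(\pi),$$
and the theorem follows. ∎

**Remark.** Nothing was assumed about $\tau$ or about the multiplicities in $\pi|_M$. Nor did the form on $Y_0$ play any role, so the same proof applies to the non-quasi-split unitary groups.

We next compare Definition 3.1 with the definition in [G2]. For $B\subset\{1,\dots,r\}$ put $C_B=\prod_{i\in B}C_i$. Each $w\in W$ is uniquely of the form $sC_B$, where $s$ preserves $\{1,\dots,r\}$ and $B=\{i>0\mid w(i)<0\}$. By [G1], $R(\pi)=\langle C_i\mid i\in B(\pi)\rangle$ for a subset $B(\pi)$ of $\{1,\dots,r\}$. In [G2], $w_\chi$ is the element $sC_B$ of $R(\sigma)$ lying over $\chi$ for which $B$ is smallest. The following shows that the two definitions agree.

**Corollary 3.3.** *Write $w_\chi=s_\chi C_{B_\chi}$. Then $B_\chi\cap B(\pi)=\emptyset$. The elements $w\in R(\sigma)$ with $w\pi\simeq\pi\chi$ are exactly the $s_\chi C_{B_\chi\cup B'}$ with $B'\subset B(\pi)$.*

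*Proof.* If $i\in B(\pi)$, then $\pi_i\simeq\pi_{-i}$ and $i\prec-i$. So $w_\chi(i)\prec-w_\chi(i)$, which means $w_\chi(i)>0$. The elements in question form the coset $w_\chi R(\pi)$. ∎

We turn to regular elements, that is, those with no nonzero fixed vector in $\mathfrak a^*$. When $\sigma$ is generic, the induced representation has an elliptic component exactly when $R(\sigma)$ contains such an element [A, K2]. The fixed space of $w$ is spanned by the sums $\sum_{i\in O}e_i$, where $O$ runs over the orbits of $\langle w\rangle$ in $I$. So $w$ is regular if and only if $O=-O$ for every orbit $O$. For $w=sC_B$, this says that every cycle of $s$ contains an odd number of elements of $B$.

We shall use one more fact from [G1], a consequence of the irreducibility of unitary induction for general linear groups: if $i\prec j$, $j\ne-i$ and $\pi_i\simeq\pi_j$, then $e_i-e_j\in\Delta'$.

**Proposition 3.4.** *The group $R(\sigma)$ contains a regular element if and only if $\Delta'=\emptyset$ and there is a $\chi\in\widehat{W(\sigma)}$ such that each $\pi_{-i}$ is a twist of $\pi_i$ by a power of $\chi$.*

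*Proof.* Suppose $w\in R(\sigma)$ is regular and $w\pi\simeq\pi\chi$. Then $w$ fixes the sum of the roots in $\Delta'$. These roots are positive, so $\Delta'=\emptyset$. For each $i$, some power of $w$ sends $i$ to $-i$, and (1.2) gives the second condition.

Conversely, assume both conditions. Then $R(\sigma)=W(\sigma)$, and $\pi_i\simeq\pi_j$ only if $j=\pm i$. Among the $w\in W(\sigma)$ with $w\pi\simeq\pi\chi$, choose one with the fewest orbits in $I$. Suppose it has an orbit $O\neq-O$, and take $i\in O$. By (1.2) and the hypothesis, some $j\in O$ has $\pi_j\simeq\pi_{-i}$. As $-i\notin O$, we must have $j=i$. Thus $C_{|i|}\in W(\pi)\subset W(\sigma)$. Multiplying $w$ by this transposition merges $O$ with $-O$, contrary to the choice of $w$. Hence $w$ is regular. ∎

**Remark 3.5.** Theorem 3.9 of [G2] gives a different criterion: that $R(\sigma)$ contain some $sC_B$ with $s$ an $r$-cycle and $|B|$ odd. There, fixed vectors are computed in the larger space $\{a\in\mathbb C^r\mid\sum n_i\operatorname{Im}a_i=0\}$, on which $C_i$ acts by $a_i\mapsto-\bar a_i$. For that space the criterion is correct. Indeed, the imaginary parts contribute a fixed space of dimension one less than the number of cycles of $s$, and the real parts were treated above.

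For the space $\mathfrak a$ which enters Arthur's theorem, that criterion is sufficient but not necessary. Take $n=4$ and $\widetilde M=E^\times\times E^\times$. Let $\pi_1$ be a unitary character of $E^\times$ extending the quadratic character $\omega_{E/F}$ of $F^\times$, and let $\pi_2=\pi_1\eta$ with $\eta\in X$ and $\eta^2\ne1$. Then $\pi_{-i}=\pi_i$ and $\pi_1\neq\pi_2$, so $e_1\pm e_2\notin\Delta'$. The measure attached to $2e_i$ is, up to a constant, that of $SL_2(F)$ at $\omega_{E/F}$, which is nonzero. So $\Delta'=\emptyset$, and $R(\sigma)$ contains the regular element $C_1C_2$. On the other hand, an element of $W(\sigma)$ with $s=(1\,2)$ would give $\pi_1=\pi_2\chi$ and $\pi_2=\pi_1\chi$ for some $\chi$, forcing $\eta^2=1$.
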